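\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon

\begin{document}
\title{A short proof of the Minkowski equality of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent or analytically irreducible local domain of dimension at least two. Cutkosky proved that two bounded $m_R$-filtrations give equality in the Minkowski inequality exactly when they have the same integral closure after rescaling. We give a short proof of this theorem. Okounkov bodies and the Brunn-Minkowski theorem are replaced by an identity for the multiplicities of two ideals and their sum, together with the strict convexity of $x^d$.
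\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring of dimension $d$ with maximal ideal $m_R$. Teissier \cite{T1} and Rees and Sharp \cite{RS} proved that the multiplicities of $m_R$-primary ideals $A$ and $B$ satisfy the Minkowski inequality
$$
e(AB)^{\frac1d}\le e(A)^{\frac1d}+e(B)^{\frac1d}.
$$
When $R$ is formally equidimensional and $d\ge 2$, equality occurs precisely when some power of $A$ and some power of $B$ have the same integral closure. This is due to Teissier \cite{T2}, Rees and Sharp \cite{RS} and Katz \cite{Ka}. Our subject is Cutkosky's extension \cite{C3} of this result to filtrations which need not be Noetherian.

An $m_R$-filtration $\cI=\{I_n\}$ is a chain of ideals $R=I_0\supset I_1\supset\cdots$, with $I_n$ primary to $m_R$ for $n>0$ and $I_mI_n\subset I_{m+n}$ for all $m,n$. The product of $\cI$ and $\cJ=\{J_n\}$ is $\cI\cJ=\{I_nJ_n\}$. The multiplicity $e(\cI)$ is the common value of the two limits in the following theorem, which builds on \cite{ELS}, \cite{Mus} and \cite{LM}.

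\begin{Theorem}\label{VolMult}(\cite[Theorem 6.5]{C1}, \cite[Theorem 1.1]{C2}) If $R$ is analytically unramified and $\cI$ is an $m_R$-filtration, then the limits
$$
\lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^d/d!}\quad\mbox{and}\quad\lim_{n\to\infty}\frac{e(I_n)}{n^d}
$$
exist and are equal.
\end{Theorem}

The first limit is the definition of $e(\cI)$ in \cite{C3}, and the second is the definition in \cite{C4}. We work only with the second. The sole purpose of Theorem \ref{VolMult} in this paper is to reconcile the two definitions.

\subsection{Bounded filtrations and the Minkowski equality}
Let $R$ be a local domain. An $m_R$-valuation is a valuation $\mu$ of the quotient field which dominates $R$ and whose residue field has transcendence degree $d-1$ over $R/m_R$. Such a valuation is discrete, and we take its value group to be $\ZZ$. We write $R[\cI]=\sum_{n\ge0}I_nt^n\subset R[t]$.

\begin{Definition}\label{DefBd} An $m_R$-filtration is divisorial if its $n$-th ideal is
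$$
\{f\in R\mid \mu_i(f)\ge a_in\mbox{ for }1\le i\le p\}
$$
for fixed $m_R$-valuations $\mu_1,\ldots,\mu_p$ and $a_1,\ldots,a_p\in\QQ_{>0}$, where $p\ge1$. An $m_R$-filtration $\cI$ is bounded if the integral closure of $R[\cI]$ in $R[t]$ is $R[\overline{\cI}]$ for a divisorial filtration $\overline{\cI}=\{\overline I_n\}$.
\end{Definition}

In \cite{C3} the $a_i$ of a bounded filtration are integers; rational weights cost nothing here. A divisorial filtration is bounded and equal to its own closure. Indeed, its algebra is the intersection of $R[t]$ with the rings of the Gauss valuations $\sum f_nt^n\mapsto\min_n\{\mu_i(f_n)-a_in\}$.

\begin{Theorem}\label{Main}(Cutkosky \cite[Theorem 1.6]{C3}) Let $R$ be an analytically unramified local domain of dimension $d\ge2$, or an analytically irreducible local domain of dimension $d=1$. For bounded $m_R$-filtrations $\cI$ and $\cJ$, the two conditions below are equivalent.
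\begin{enumerate}
\item[1)] $e(\cI\cJ)^{\frac1d}=e(\cI)^{\frac1d}+e(\cJ)^{\frac1d}$.
\item[2)] For some positive integers $a$ and $b$, the algebras $\sum_{n\ge0}I_{an}t^n$ and $\sum_{n\ge0}J_{bn}t^n$ have the same integral closure in $R[t]$.
\end{enumerate}
\end{Theorem}

The theorem is stated in \cite{C3} for excellent and for analytically irreducible local domains. Both kinds of ring are analytically unramified. The restriction on the dimension is implicit in \cite{C3} and explicit in \cite{C4}. It cannot be dropped: the equivalence fails in every one dimensional excellent local domain which is not analytically irreducible (Example \ref{ExOne}).

\subsection{Earlier proofs}
The proof in \cite{C3} attaches Okounkov bodies to the filtrations, truncates them with the help of Izumi's theorem, and applies the theory of mixed multiplicities of filtrations \cite{CSS} and the equality case of the Brunn-Minkowski theorem. Further arguments deal with rationality and with rings which are not normal or not excellent.

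Blum, Liu and Qi \cite[Corollary 1.5]{BLQ} and Cutkosky \cite{C4} have since characterized equality for more general filtrations and rings. Both obtain the consequences of equality from \cite[Theorem 10.3]{C3}, and hence from convex geometry. In fact, the Minkowski equality is singled out in \cite{C4} as the one result of that paper whose proof still depends on Okounkov bodies.

The proof below uses none of these tools and treats all the rings of dimension $d\ge 2$ at once. It also uses neither the equality case for ideals nor Rees's multiplicity theorem.

Several of its ingredients have precedents. Proposition \ref{Identity} is an algebraic counterpart of B\l ocki's formula for the Monge-Amp\`ere operator of a maximum \cite[Theorem 4]{Bl}. Pham \cite[Lemma 2.5]{P} applies that formula to Monge-Amp\`ere masses of plurisubharmonic germs on $\CC^n$, and characterizes equality in Minkowski inequalities for such masses in \cite[Section 3]{P}. This is the closest work that we know of, although its setting does not include general local domains. The device of multiplying by powers of one element in Lemma \ref{Drop} comes from the proof of Rees's theorem for filtrations in \cite[Section 3]{BLQ}; to our knowledge it goes back to Li and Xu \cite{LX}. The idea of proving rationality by evaluating order functions on one element is from \cite{C3}.

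\section{An overview of the proof}

Let $A$ and $B$ be $m_R$-primary ideals and $K=A+B$. A count of lengths shows that
$$
e(AB)+e(K^2)=e(AK)+e(BK).
$$
Suppose that $e(A)=e(B)=\alpha^d$ and $e(AB)=(2\alpha)^d$, and write $e(K)=\kappa^d$. Bounding the right side by the Minkowski inequality gives
$$
(2\alpha)^d+(2\kappa)^d\le2(\alpha+\kappa)^d,
$$
which forces $\kappa=\alpha$ when $d\ge2$. On the other hand, enlarging an ideal so as to lower its value at an $m_R$-valuation lowers its multiplicity by a definite amount. So $A$, $K$ and $B$ have the same value at every $m_R$-valuation.

The identity and the estimate are proved in Section \ref{SecIdeals}. In Section \ref{SecEq} we apply them to the $n$-th terms of two filtrations and let $n$ go to infinity. In Section \ref{SecBd} we recover the integral closure of a bounded filtration from its values and deduce Theorem \ref{Main}.

\section{Notation and preliminaries}

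From now on $R$ is an analytically unramified Noetherian local domain of dimension $d\ge1$, and $\ell$ denotes length over $R$. For an ideal $A$ of finite colength, possibly $A=R$, put
$$
e(A)=\lim_{n\to\infty}\frac{\ell(R/A^n)}{n^d/d!},\qquad \|A\|=e(A)^{\frac1d}.
$$
Then $\|A^k\|=k\|A\|$, and $A\subset B$ implies $\|A\|\ge\|B\|$. We need two classical theorems about ideals.

\begin{Theorem}\label{Mink}(\cite{T1}, \cite{RS}, \cite[Corollary 17.7.3]{HS}) If $A$ and $B$ have finite colength, then $\|AB\|\le\|A\|+\|B\|$.
\end{Theorem}

\begin{Theorem}\label{Rees}(\cite{R}, \cite[Theorem 9.1.2]{HS}) For each ideal $A$ of $R$ there is an $r\in\NN$ such that the integral closure $\overline{A^n}$ is contained in $A^{n-r}$ for all $n\ge r$.
\end{Theorem}

For an $m_R$-valuation $\mu$, let $\mu(A)=\min\{\mu(f)\mid f\in A\}$ and $I(\mu)_n=\{f\in R\mid\mu(f)\ge n\}$. If $\cI$ is an $m_R$-filtration, then $\mu(I_n)$ is subadditive in $n$, and so is $\|I_n\|$ by Theorem \ref{Mink}. By Fekete's lemma we may define
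$$
\gamma_\mu(\cI)=\lim_{n\to\infty}\frac{\mu(I_n)}{n}=\inf_{n\ge1}\frac{\mu(I_n)}{n},\qquad
\|\cI\|=\lim_{n\to\infty}\frac{\|I_n\|}{n}.
$$
Thus $\|\cI\|=e(\cI)^{\frac1d}$, and Theorem \ref{Mink} gives $\|\cI\cJ\|\le\|\cI\|+\|\cJ\|$ in the limit.

\section{Multiplicities of ideals}\label{SecIdeals}

\begin{Proposition}\label{Identity} Let $A$ and $B$ be ideals of finite colength and $K=A+B$. Then
$$
e(AB)+e(K^2)=e(AK)+e(BK).
$$
\end{Proposition}

\begin{proof} A product of $2n$ elements of $A\cup B$ has at least $n$ factors in $A$ or at least $n$ factors in $B$. Hence $(AK)^n+(BK)^n=K^{2n}$. With $L_n=(AK)^n\cap(BK)^n$, it follows that
\begin{equation}\label{eqLen}
\ell(R/L_n)+\ell(R/K^{2n})=\ell(R/(AK)^n)+\ell(R/(BK)^n).
\end{equation}
Let $V$ be a valuation ring of the quotient field which contains $R$. Then $KV$ is $AV$ or $BV$, so one of $BKV$ and $AKV$ equals $ABV$. In either case $L_n\subset(AB)^nV$. By the valuative criterion for integral dependence \cite[Section 6.8]{HS} and Theorem \ref{Rees}, there is an $r$ such that
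$$
(AB)^n\subset L_n\subset\overline{(AB)^n}\subset(AB)^{n-r}
$$
for $n\ge r$. So $d!\,\ell(R/L_n)/n^d$ tends to $e(AB)$. Now multiply (\ref{eqLen}) by $d!/n^d$ and let $n\to\infty$.
\end{proof}

\begin{Lemma}\label{Drop} For each $m_R$-valuation $\mu$ there is an $s\in\ZZ_{>0}$ such that
$$
e(A)-e(K)\ge\left(\frac{\mu(A)-\mu(K)}{s}\right)^d
$$
for all ideals $A\subset K$ of finite colength.
\end{Lemma}

\begin{proof} Choose units $z_1,\ldots,z_{d-1}$ of the valuation ring of $\mu$ whose residues are algebraically independent over $R/m_R$. Write $z_i=x_i/x_0$ with nonzero $x_0,\ldots,x_{d-1}\in m_R$. All the $x_i$ have the same value $s\ge1$. Division by $x_0^j$ embeds the $R/m_R$-vector space $I(\mu)_{js}/I(\mu)_{js+1}$ in the residue field of $\mu$. It sends the monomials of degree $j$ in the $x_i$ to distinct monomials in the residues of the $z_i$, so these monomials are linearly independent. Summing over $0\le j<N=\lceil n/s\rceil$, we get
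\begin{equation}\label{eqPos}
\ell(R/I(\mu)_n)\ge\binom{N+d-1}{d}\ge\frac{(n/s)^d}{d!}\quad\mbox{for all }n\in\NN.
\end{equation}

Now let $\epsilon=\mu(A)-\mu(K)$, and choose $f\in K$ with $\mu(f)=\mu(K)$. If $gf^n\in A^n$, then $\mu(g)\ge n\epsilon$. So the kernel of the map $R\to K^n/A^n$, $g\mapsto gf^n$, lies in $I(\mu)_{n\epsilon}$. By (\ref{eqPos}),
$$
\ell(R/A^n)-\ell(R/K^n)\ge\ell(R/I(\mu)_{n\epsilon})\ge\frac{n^d}{d!}\left(\frac{\epsilon}{s}\right)^d,
$$
and the lemma follows on letting $n\to\infty$.
\end{proof}

\section{Equality in the Minkowski inequality}\label{SecEq}

The next theorem is the statement which is proved by convex geometry in \cite[Theorem 10.3]{C3}, for analytically irreducible excellent rings. The filtrations need not be bounded.

\begin{Theorem}\label{Prop} Suppose that $d\ge2$. Let $\cI$ and $\cJ$ be $m_R$-filtrations such that $\alpha=\|\cI\|$ and $\beta=\|\cJ\|$ are positive and $\|\cI\cJ\|=\alpha+\beta$. Then
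$$
\beta\,\gamma_\mu(\cI)=\alpha\,\gamma_\mu(\cJ)
$$
for every $m_R$-valuation $\mu$.
\end{Theorem}

\begin{proof} By symmetry we may assume that $\lambda=\alpha/\beta\le1$. Put
$$
A_n=I_n,\qquad B_n=J_{\lceil\lambda n\rceil},\qquad C_n=J_{n-\lceil\lambda n\rceil},\qquad K_n=A_n+B_n.
$$
Then $\|A_n\|/n$ and $\|B_n\|/n$ tend to $\alpha$, and $\|C_n\|/n$ tends to $\beta-\alpha$. (If $\lambda=1$, then $C_n=R$.) Since $A_nB_nC_n\subset I_nJ_n$, Theorem \ref{Mink} gives $\|I_nJ_n\|\le\|A_nB_n\|+\|C_n\|$. Therefore
\begin{equation}\label{eqLow}
\liminf_{n\to\infty}\frac{\|A_nB_n\|}{n}\ge(\alpha+\beta)-(\beta-\alpha)=2\alpha.
\end{equation}
By Proposition \ref{Identity} and Theorem \ref{Mink},
\begin{equation}\label{eqUp}
\|A_nB_n\|^d+(2\|K_n\|)^d\le(\|A_n\|+\|K_n\|)^d+(\|B_n\|+\|K_n\|)^d.
\end{equation}
The sequence $\|K_n\|/n$ is bounded, since $\|K_n\|\le\|A_n\|$. If $\kappa$ is one of its limit points, then (\ref{eqLow}) and (\ref{eqUp}) give
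$$
\frac{(2\alpha)^d+(2\kappa)^d}{2}\le(\alpha+\kappa)^d.
$$
As $x^d$ is strictly convex on $[0,\infty)$, we conclude that $\kappa=\alpha$. Thus $\|K_n\|/n$ tends to $\alpha$, and both $e(A_n)-e(K_n)$ and $e(B_n)-e(K_n)$ are $o(n^d)$. By Lemma \ref{Drop}, both $\mu(A_n)-\mu(K_n)$ and $\mu(B_n)-\mu(K_n)$ are $o(n)$. Hence
$$
\gamma_\mu(\cI)=\lim_{n\to\infty}\frac{\mu(A_n)}{n}=\lim_{n\to\infty}\frac{\mu(B_n)}{n}=\lambda\,\gamma_\mu(\cJ).\qedhere
$$
\end{proof}

\section{Bounded filtrations}\label{SecBd}

Let $\cI$ be a bounded $m_R$-filtration, with $\overline{\cI}$ given by $\mu_i$ and $a_i$ as in Definition \ref{DefBd}. Its order function is
$$
u(f)=\min_i\frac{\mu_i(f)}{a_i},
$$
so that $\overline I_n=\{f\in R\mid u(f)\ge n\}$. This function takes positive rational values on $m_R\setminus\{0\}$. The facts in the following lemma are known (see \cite[Theorem 6.9]{CSS} and \cite[Section 5]{C3}), and we prove them directly.

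\begin{Lemma}\label{Closure} With this notation, the following hold.
\begin{enumerate}
\item[1)] For $a\in\ZZ_{>0}$, the integral closure of $\sum I_{an}t^n$ in $R[t]$ is $\sum\overline I_{an}t^n$.
\item[2)] $\|\cI\|=\|\overline{\cI}\|$, and $\gamma_\mu(\cI)=\gamma_\mu(\overline{\cI})$ for every $m_R$-valuation $\mu$.
\item[3)] $\gamma_{\mu_i}(\cI)\ge a_i$ for all $i$, and $\|\cI\|>0$.
\item[4)] $\mu(f)\ge\gamma_\mu(\cI)u(f)$ for every $m_R$-valuation $\mu$ and nonzero $f\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof} 1) The integral closure is graded \cite[Theorem 2.3.2]{HS}. The element $ft^n$ belongs to it exactly when $f$ satisfies an equation $f^r+c_1f^{r-1}+\cdots+c_r=0$ with $c_j\in I_{anj}$. This is also the condition for $ft^{an}$ to be integral over $R[\cI]$.

2) Fix $n\ge1$. The ring $R[\cI][\overline I_nt^n]$ is generated over $R[\cI]$ by finitely many integral elements. So it is a finite graded $R[\cI]$-module, generated in degrees at most $rn$ for some $r$. Since $\cI$ is descending, inspection of degree $(k+r)n$ shows that $(\overline I_n)^{k+r}\subset I_{kn}$ for all $k\ge 0$. Thus
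$$
\|I_{kn}\|\le(k+r)\|\overline I_n\|\quad\mbox{and}\quad\mu(I_{kn})\le(k+r)\mu(\overline I_n).
$$
Divide by $kn$, let $k\to\infty$, and then let $n\to\infty$. We obtain $\|\cI\|\le\|\overline{\cI}\|$ and $\gamma_\mu(\cI)\le\gamma_\mu(\overline{\cI})$. The opposite inequalities hold because $I_n\subset\overline I_n$.

3) Since $I_n\subset\overline I_n$, we have $\mu_i(I_n)\ge a_in$. Lemma \ref{Drop}, with $\mu=\mu_1$ and $K=R$, then gives $\|I_n\|\ge a_1n/s$.

4) Choose $q\in\ZZ_{>0}$ such that $n=qu(f)$ is an integer. Then $f^q\in\overline I_n$, so $q\mu(f)\ge\mu(\overline I_n)\ge n\gamma_\mu(\overline{\cI})=qu(f)\gamma_\mu(\cI)$ by 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}] Let $u$ and $v$ be the order functions of $\cI$ and $\cJ$, and let $\alpha=\|\cI\|$ and $\beta=\|\cJ\|$. By Lemma \ref{Closure}, $\alpha$ and $\beta$ are positive, and condition 2) of the theorem says that for some $a,b\in\ZZ_{>0}$,
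\begin{equation}\label{eqCl}
\overline I_{an}=\overline J_{bn}\quad\mbox{for all }n\in\NN.
\end{equation}

Suppose that (\ref{eqCl}) holds. Then $a\alpha=b\beta$ by 2) of Lemma \ref{Closure}, and
$$
I_{abn}J_{abn}\subset\overline I_{abn}\overline J_{abn}=\overline I_{abn}\overline I_{a^2n}\subset\overline I_{a(a+b)n}.
$$
Applying $\|\cdot\|$, dividing by $abn$ and letting $n\to\infty$, we find that $\|\cI\cJ\|\ge\frac{a+b}{b}\alpha=\alpha+\beta$. The reverse inequality always holds, so condition 1) follows.

Conversely, suppose that condition 1) holds and $d\ge2$. Let $f\in R$ be nonzero. By Theorem \ref{Prop}, together with 4) of Lemma \ref{Closure} for $\cJ$ and 3) for $\cI$, we have for each $i$ that
$$
\alpha\,\mu_i(f)\ge\alpha\,\gamma_{\mu_i}(\cJ)v(f)=\beta\,\gamma_{\mu_i}(\cI)v(f)\ge a_i\beta\,v(f).
$$
Thus $\alpha u(f)\ge\beta v(f)$. Exchanging the roles of $\cI$ and $\cJ$, we see that $\alpha u=\beta v$. Evaluation at any nonzero $f\in m_R$ shows that $\beta/\alpha=u(f)/v(f)$ is rational, say $a/b$ with $a,b\in\ZZ_{>0}$. Then $u/a=v/b$, which gives (\ref{eqCl}).

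Finally, if $d=1$ and $R$ is analytically irreducible, then the normalization of $R$ is a discrete valuation ring, so there is only one $m_R$-valuation. Both $u$ and $v$ are positive rational multiples of it, and (\ref{eqCl}) always holds.
\end{proof}

\section{An example}

Strict convexity is lost when $d=1$, and the theorem can then fail, as is observed in \cite[Subsection 1.5]{C4}.

\begin{Example}\label{ExOne} Let $R$ be a one dimensional excellent local domain which is not analytically irreducible, such as the local ring of a complex nodal cubic at its node. Then $R$ has divisorial filtrations which satisfy 1) but not 2) of Theorem \ref{Main}.
\end{Example}

\begin{proof} The normalization $S$ of $R$ is a finite $R$-module and a principal ideal domain. Since $e(A)=\ell(S/AS)$ for $m_R$-primary $A$, we have $e(AB)=e(A)+e(B)$. So 1) holds for any two $m_R$-filtrations.

The maximal ideals of $S$ correspond to the minimal primes of $\hat R$, of which there are at least two. Let $\mu_1\ne\mu_2$ be the $m_R$-valuations given by two of these maximal ideals, and take $\cI=\{I(\mu_1)_n\}$ and $\cJ=\{I(\mu_2)_n\}$. Condition 2) would give $I(\mu_1)_{an}=I(\mu_2)_{bn}$ for all $n$. Testing this on the powers of each $f\in R$ shows that $\mu_1/a=\mu_2/b$. Then the two valuation rings coincide, a contradiction.
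\end{proof}

\end{document}
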